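\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\bL}{\mathbf L}
\newcommand{\bx}{\mathbf x}
\newcommand{\one}{\mathbf 1}
\newcommand{\sd}{\mathsf d}
\newcommand{\se}{\mathsf e}
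\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lessapprox}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\title[Blow-up at every Lewis number above one]
{Blow-up for a thermo-diffusive system with a prescribed rate
at every Lewis number above one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K57, 35B44, 80A25, 26A12}
\keywords{thermo-diffusive system, finite-time blow-up, critical exponent,
flame collision, Hardy field}

\begin{document}

\begin{abstract}
We prove finite-time blow-up for the thermo-diffusive system with reaction
$ue^{v^\rho}$, for all diffusivities $0<\nu<\kappa$ and all
$\rho>\kappa/(\kappa-\nu)$. The same holds for every
logarithmico-exponential rate of that order. The exponent in the uniform
bound of Wang \cite{W1} is therefore sharp for these rates at every Lewis
number above one. In particular, $ue^{v^2}$ produces blow-up whenever
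$\kappa>2\nu$. For $ue^{v^\rho}$, blow-up was previously known when
$\kappa/\nu$ is close to one \cite{W2}.
\end{abstract}

\maketitle

\section{Introduction and main result}

This paper concerns singularities of the system
\begin{equation}\label{eq:system}
 u_t=\nu\Delta u-ug(v),\qquad v_t=\kappa\Delta v+ug(v),
\end{equation}
posed on $\R^d$, or on a bounded domain with Neumann conditions, with
bounded nonnegative data. Here $u$ is a fuel, $v$ is a temperature, and
$g\ge0$ is of class $C^1$. The fuel never exceeds its initial supremum, so
only the temperature can become singular. This does not happen when
$\kappa\le\nu$ \cite{MP92}. We assume throughout that the Lewis number
$L=\kappa/\nu$ is larger than one.

In this regime, global existence was proved for polynomial rates in
\cite{Ma83,HMP87} and for subexponential rates in \cite{HY88}. Herrero,
Lacey, and Vel\'azquez \cite{HLV98} reached $g=e^v$. Faster rates, of which
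$e^{v^2}$ is the standard example, remained open; see the survey
\cite{Pi10}. Building on the time-uniform estimates of \cite{LRR24,LR26},
Wang \cite[Theorem~1.1]{W1} showed that solutions on $\R^d$ are global and
uniformly bounded if $\liminf_{v\to\infty}g>0$ and
$g(v)\le C\exp(Cv^\rho)$ with
\[
 \rho<\rho_*:=\frac{\kappa}{\kappa-\nu}.
\]
Douaifia and Abdelmalek \cite[Theorem~2.1]{DA26} obtained the same
conclusion on smooth bounded convex domains. They leave open the reaction
$ue^{v^2}$ with $\kappa\ge2\nu$.

In the other direction, a formal computation in \cite{HLV98} suggests that a
heat source on a shrinking sphere can cause blow-up. An example in which the
reaction is built together with the solution is described in the
introduction of \cite{W2}. Such an example says nothing about a rate given
in advance. For the given rate $e^{v^\rho}$, Wang \cite[Theorem~A]{W2}
proved blow-up on $\R$ when $\rho>\rho_*$ and
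$L<\min\{3/2,1+\varepsilon_*\}$, where $\varepsilon_*>0$ comes from an
eigenvalue perturbation at $L=1$. These conditions force $\rho>3$.

We remove the restriction on $L$ and allow a large class of rates. Say that
$g$ is \emph{explicit of order $\rho\in(0,\infty)$} if, for large $v$, it
is a logarithmico-exponential function (one built from $v$ and real
constants by finitely many arithmetic operations, exponentials, and
logarithms), and
\[
 \lim_{v\to\infty}\frac{\log\log g(v)}{\log v}=\rho .
\]
Examples are $Ae^{Zv^\rho}$, $v^2e^{v^\rho}$, $\sinh(v^\rho)$,
$\exp(v^\rho\log(2+v))$, and their versions with an ignition cutoff.

\begin{theorem}[Blow-up above the critical order]\label{thm:main}
Let $0<\nu<\kappa$, and let $g$ be explicit of order $\rho>\rho_*$. For all
$K,\ell>0$ there are smooth, positive, even, $2\ell$-periodic data on $\R$,
with $u_0\le2K$, for which the solution of \eqref{eq:system} blows up at a
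finite time $T$, exactly at the points of $2\ell\mathbb Z$. With
$\Theta=g^{-1}(1/(T-t))$, one has, as $t\uparrow T$,
\[
 u(t,0)\to K,\qquad v(t,0)=\Theta-K+o(1),\qquad
 \max_xv(t,x)=\Theta+o(1).
\]
Moreover, there is a function
$R(t)\sim\bigl(4\kappa(1-\rho^{-1})(T-t)\log|\log(T-t)|\bigr)^{1/2}$ such
that, at $x=R+2\kappa(T-t)z/R$ with $z\in\R$ fixed,
\[
 u\to K(1-e^{Lz})_+,\qquad \Theta-v\to K(1-e^z)_+ .
\]
\end{theorem}

These solutions satisfy Neumann conditions on $(-\ell,\ell)$, and they are
also solutions on $\R^d$. Combining the theorem with \cite{W1}, applied on
an interval to the even periodic extension, gives a dichotomy.

\begin{corollary}[The critical order]
Let $0<\nu<\kappa$ and let $g$ be explicit of order $\rho$. Consider
\eqref{eq:system} on $\R^d$, or on an interval with Neumann conditions. If
$\rho<\rho_*$, all solutions are global and uniformly bounded. If
$\rho>\rho_*$, some solutions with arbitrarily small $\|u_0\|_\infty$ blow
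up in finite time. For $ue^{v^2}$, the first case is $\kappa<2\nu$ and the
second is $\kappa>2\nu$.
\end{corollary}

We do not treat $\rho=\rho_*$ or rates of infinite order. Nor do we recover
the compactly supported data and the terminal profile of \cite{W2}.

The mechanism is the one suggested in \cite{HLV98} and realized in
\cite{W2}: two flames close in on a pocket of fuel. Rescale $x$ so that
$\kappa=1$, place the singular time at $t=0$, and set
\[
 s=-\log|t|,\qquad y=x|t|^{-1/2},\qquad
 \cD=\partial_s+\tfrac y2\partial_y,\qquad \alpha=1-\rho^{-1}.
\]
The system becomes
\begin{equation}\label{eq:ss}
 \cD u=L^{-1}u_{yy}-e^{-s}ug(v),\qquad \cD v=v_{yy}+e^{-s}ug(v).
\end{equation}
Flames at $y=\pm m$ heat the center at a rate close to $e^{-m^2/4}$ and
drain its fuel at a rate close to $e^{-Lm^2/4}$. The heating rate must be
about $s^{-\alpha}$. The fuel survives if $L\alpha>1$, which is the
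condition $\rho>\rho_*$.

The main obstacle is the thin layer in which the reaction takes place. For
$L>1$ it is subject to the fast-time instability of combustion theory
\cite{LB95}. Its linearization is not self-adjoint, and for general $L$ we
cannot exclude purely imaginary eigenvalues. Our proof does not need to. We
build an approximate solution of arbitrarily high order whose time-dependent
coefficients all lie in one Hardy field. The imaginary modes then obey a
linear ODE over that field. Their growth rates cannot oscillate, and the ODE
can be solved with a fixed polynomial loss. The other modes are handled by a
resolvent estimate on the imaginary axis, which requires no count of
unstable eigenvalues.

Section~2 treats Hardy fields and the reaction layer. Section~3 constructs
the approximate solution. Section~4 proves the resolvent estimate, and
Section~5 turns it into a right inverse of the linearized system. Section~6
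proves Theorem~\ref{thm:main}.

We end the introduction with some conventions. Functions are even in $y$ and
are considered on $y\ge0$. We write $A\la B$ if $A\le s^{o(1)}B$ as
$s\to\infty$. A quantity is \emph{negligible} if it is $O(s^{-n})$ for every
$n$. The cutoff $0\le\chi\le1$ is smooth, equals $1$ on $[-\frac12,\frac12]$,
and is supported in $(-1,1)$. Finally,
\[
 \eta=\tfrac13\min\{\alpha,1-\alpha,L\alpha-1\}>0,\qquad Z=\log^2s,\qquad
 \bL=\operatorname{diag}(L,1),\qquad \one=(1,1).
\]

\section{Hardy fields and the reaction layer}

\subsection{The coefficient field}
Let $h=\log g$, and fix $v_*>2$ such that $h$ is smooth and increasing on
$[v_*-1,\infty)$. Put
\[
 \Theta(s)=h^{-1}(s),\qquad \beta=1/\Theta'=h'(\Theta)=s^{\alpha+o(1)}.
\]
Let $\Phi_0=\Psi_0=1$. For $j\ge1$, let $\Phi_j(0)=\Psi_j(0)=0$ and
\[
 \Phi_j'(y)=e^{y^2/4}\int_0^ye^{-t^2/4}\Phi_{j-1}\,dt,\qquad
 \Psi_j'(y)=-e^{y^2/4}\int_y^\infty e^{-t^2/4}\Psi_{j-1}\,dt .
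\]
The operator $\partial_y^2-\frac y2\partial_y$ lowers the index by one in
both families. We have $0\le\Phi_j'\le C(1+y)^C\Phi_1'$ and, as
$y\to\infty$,
\[
 \Phi_1'\sim\sqrt\pi e^{y^2/4}\sim\tfrac y2\Phi_1,\qquad
 \Psi_1'\sim-2/y,\qquad \Psi_j=O(\log^jy).
\]
Define $\bar m(s)\to\infty$ and $\bar J(s)$ by
\begin{equation}\label{eq:mbar}
 \frac{\Phi_1'(\bar m)}\beta=\bar J
 =\frac{K\Phi_1'(\sqrt L\bar m)}{\sqrt L\,\Phi_1(\sqrt L\bar m)}.
\end{equation}
Then $\bar J\sim K\bar m/2$, $\Phi_1(\bar m)\sim K\beta$, and
$\bar m^2\sim4\alpha\log s$.

A Hardy field is a field of germs of real functions at $s=+\infty$ that is
closed under differentiation. Each of its elements has an eventually
constant sign. The germs $\Theta$ and $\bar m$ are definable in the
expansion of the real field by Pfaffian functions, which is o-minimal
\cite{Wi99}. The definable germs therefore form a Hardy field, and we fix a
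maximal Hardy field $\cH$ containing it. The field $\cH$ is real closed, and
closed under $\exp$, $\log$, and integration \cite{Ro83}. Hence it contains
$\Phi_j^{(i)}(f)$ and $\Psi_j^{(i)}(f)$ for every positive $f\in\cH$. For
polynomially bounded $f\in\cH$, set $\ord f=\lim\log|f|/\log s$. Then
\begin{equation}\label{eq:ord}
 \ord f'\le\ord f-1 .
\end{equation}
Indeed, if $\tau>\ord f$, then $(s^{-\tau}f)'$ is an integrable element of
$\cH$, and so it is $o(1/s)$.

We use the following theorem of Aschenbrenner, van den Dries, and van der
Hoeven \cite{ADH23}: \emph{if $\cH$ is a maximal Hardy field, every monic
linear differential operator with coefficients in $\cH[i]$ is a product of
first-order operators over $\cH[i]$.} It is a consequence of the elementary
equivalence of $\cH$ with the field of transseries, proved there, and of the
factorization theorem for transseries \cite{vdH06}.

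\begin{lemma}[Linear systems over $\cH$]\label{lem:ode}
Let $B=O(s^2)$ be an $n\times n$ matrix over $\cH$, let $N\in\R$, and let
$s_0$ be large. There is a linear map $f\mapsto z$ such that $z'+Bz=f$ on
$[s_0,\infty)$ and
$|z(s)|\le Cs^{4n-N}\|s^Nf\|_{L^2(s_0,\infty)}$.
\end{lemma}

\begin{proof}
By the cyclic vector theorem and the factorization theorem, a substitution
$z=S\tilde z$ with $S\in GL_n(\cH[i])$ makes the system upper triangular.
The Gram--Schmidt process writes $S$, over $\cH[i]$, as a unitary matrix
times an upper triangular one. We may thus take $S$ unitary. Then $S'\to0$,
and the triangular system still has coefficients $O(s^2)$.

Consider one equation $z'=\mu z+f$ with $\mu\in\cH[i]$. The germ
$\re\mu+(N-1)/s$ has a constant sign on $[s_0,\infty)$. Integrate the
equation for $s^{N-1}z$ from $s_0$ if this germ is nonpositive, and from
$\infty$ otherwise. In both cases
$s^{N-1}|z|\le\int_{s_0}^\infty s^{N-1}|f|\le\|s^Nf\|_{L^2}$. Solve the $n$
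equations in turn, losing four powers of $s$ at each step, and take the real
part of the resulting solution.
\end{proof}

\subsection{The layer}
Let $\vartheta$ be the classical Zeldovich--Frank-Kamenetskii profile,
\[
 \vartheta''=\vartheta e^{-\vartheta},\qquad \vartheta(0)=1,\qquad
 \vartheta(+\infty)=0 .
\]
Put $\phi=-\vartheta'=(2-2(1+\vartheta)e^{-\vartheta})^{1/2}$,
$E_0=e^{-\vartheta}$, and $W_0=\vartheta e^{-\vartheta}$. Then
$\phi(-\infty)=\sqrt2$, and $\vartheta\sim\phi\sim Ce^{-\xi}$ at $+\infty$.
For $w=(a,b)$, define
\[
 \cI w=-w''+(E_0a-W_0b)\one,\qquad \cA=\bL^{-1}\cI .
\]
Let $\cX$ be the algebra of smooth functions $f(\xi)$ for which there are
polynomials $f^\pm$ such that every derivative of $f-f^\pm$ is
$O(|\xi|^Ce^{-|\xi|})$ as $\xi\to\pm\infty$. Let $\cX_0$ be the ideal where
$f^+=0$. Thus $\vartheta,\phi,W_0\in\cX_0$, and $E_0\in\cX$ with $E_0^-=0$.

\begin{lemma}[The stationary layer]\label{lem:layer}\leavevmode
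\begin{enumerate}
\item[(a)] For $F\in\cX_0\times\cX$, the equation $\cI w=F$ has a solution
in $\cX_0\times\cX$ with any prescribed values of $b^+(0)$ and $(b^+)'(0)$.
\item[(b)] The kernel $\mathcal K$ of $\cI$ in $\cX_0\times\cX$ has
dimension three. Its elements with $a'(-\infty)=b'(+\infty)=0$ are the
multiples of $\phi\one$.
\item[(c)] Let $0<\lambda<1$. For each compactly supported $w\in H^2$ there
is $w_0\in\mathcal K$ with
$\sum_{j\le2}\|e^{-\lambda|\xi|}(w-w_0)^{(j)}\|_{L^2}
\le C\|e^{-\lambda|\xi|}\cI w\|_{L^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $z=b-a$, the system reads $z''=F_1-F_2$ and
$-a''+(E_0-W_0)a=F_1+W_0z$. The homogeneous solutions of the second equation
are spanned by $\phi$ and by a function growing like $e^\xi$. A particular
solution is
\[
 a(\xi)=\phi(\xi)\int_0^\xi\phi(t)^{-2}\int_t^\infty\phi\,(F_1+W_0z)\,dt .
\]
This formula preserves $\cX_0$. Both it and integration from $0$ are bounded
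on $e^{\lambda|\xi|}L^2$. This proves (a), (c), and the dimension count. In
(b), the condition at $+\infty$ makes $z$ constant, and then
$\sqrt2\,a'(-\infty)=z\int\phi W_0=z$.
\end{proof}

\begin{lemma}[Imaginary spectrum]\label{lem:spectrum}
On $L^2(\R)^2$, the spectrum of $\cA$ in $i\R\setminus\{0\}$ consists of
finitely many isolated eigenvalues of finite algebraic multiplicity.
\end{lemma}

\begin{proof}
Without the relatively compact term containing $W_0$, the operator is
triangular, with spectrum in $[0,\infty)$. Also, $\cA$ is a bounded
perturbation of a self-adjoint operator, so its spectrum lies in a
horizontal strip. By the analytic Fredholm theorem, it remains to exclude
accumulation at $0$.

The coefficients of $(\cA+k^2)w=0$ converge exponentially as
$\xi\to\pm\infty$. By the gap lemma \cite{GZ98}, there are solutions,
holomorphic in $k$ near $0$, with exponents $k$ and $\sqrt Lk$ at $-\infty$,
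and with exponents $-k$ and $-\sqrt{1+Lk^2}$ at $+\infty$. For $\re k>0$,
their Wronskian vanishes exactly when $-k^2$ is an eigenvalue. It is
therefore not identically zero, and its zeros cannot accumulate at $k=0$.
\end{proof}

Write the Riesz projection of these eigenvalues as $\Xi_0\Pi$. Here the
columns of the real $2\times n_0$ matrix $\Xi_0(\xi)$ are a basis of its
range, and $\Pi$ is the coordinate map. Then $\cA\Xi_0=\Xi_0B_0$ and
$\Pi\cA=B_0\Pi$, where $B_0$ is invertible with imaginary spectrum. If
$n_0=0$, all terms below that involve these objects are absent. For every
$\delta>0$,
\begin{equation}\label{eq:fast}
 \|w\|_{H^1}\le C_\delta\bigl(\|(\cA+\sigma)w\|_{L^2}+|\Pi w|\bigr),
 \qquad \sigma\in i\R,\ |\sigma|\ge\delta .
\end{equation}

Fix $0<\lambda<1/10$ such that $3\lambda<\re\sqrt\sigma$ for each eigenvalue
$\sigma$ of $B_0$. Let $\cS$ be the space of $w$ such that
$w\cosh(2\lambda\xi)$ is a Schwartz function. For such $\sigma$, the ODE
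$(\cA-\sigma)w=0$ has exponential dichotomies of rate $3\lambda$ on both
half-lines. Hence $w\in H^2$ and $(\cA-\sigma)w\in\cS$ imply $w\in\cS$. In
particular, the columns of $\Xi_0$ lie in $\cS$. Subtracting the two rows of
$\cI\Xi_0=\bL\Xi_0B_0$ and integrating gives
\begin{equation}\label{eq:mass0}
 \int(1,-1)\bL\Xi_0\,d\xi=0 .
\end{equation}

\section{An approximate solution of arbitrary order}

Given $m(s)$ and $\eps(s)$, let $\xi=(y-m)/\eps$. Let $\se=1$ for $y\le m$
and $\se=\exp(\Psi_1(y)-\Psi_1(m))\asymp m^2/y^2$ for $y\ge m$. Define
\[
 E_*=E_0(\xi)\,\se\,1_{y>m-1},\qquad W_*=W_0(\xi)1_{|y-m|<1},\qquad
 U_*=K\Bigl(1-\frac{\Phi_1(\sqrt Ly)}{\Phi_1(\sqrt Lm)}\Bigr)_+ .
\]
To a pair $(U,V)$ we associate
\[
 Q=e^{-s}Ug(V),\qquad E=L\eps^2e^{-s}g(V),\qquad W=\eps^2e^{-s}Ug'(V),
\]
and the residual $\cR=(\cD U-L^{-1}U_{yy}+Q,\ -\cD V+V_{yy}+Q)$.

\begin{proposition}[Approximate solution]\label{prop:approx}
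Let $M\ge10$. There are $m,\eps\in\cH$, with $m-\bar m=O(s^{-\eta})$ and
$\eps\sim\sqrt2/(\beta\bar J)$, and $C^2$ functions $U\ge0$, $V\ge v_*$,
such that the following hold for large $s$.
\begin{enumerate}
\item[(i)] $\|\cR/(1+y)\|_{L^2_y}\le s^{-M}$.
\item[(ii)] $U=U_*+O(s^{-\eta})$, and $U=0$ for $\xi\ge2Z$. Also
$\beta U\le Ce^{-\xi}$ for $\xi\ge0$, and $\beta U\ge ce^{-\xi_+}$ for
$\xi\le Z$.
\item[(iii)] $V=\Theta-K(1-\Phi_1(y)/\Phi_1(m))_++o(1)$ for $y\le s^{3M}$,
and $V=v_*$ for $y\ge2s^{3M}$.
\item[(iv)] $|E-E_*|\le s^{-\eta}E_*+s^{-M}$ and
$|W-W_*|\le s^{-\eta}W_*+s^{-M}$.
\item[(v)] For $|\xi|\le Z$, up to $O(s^{-M})$, the functions $E-E_0$ and
$W-W_0$ are finite sums of products $f(s)X(\xi)$, where $f\in\cH$,
$\ord f\le-\alpha$, and $X\in\cX$.
\end{enumerate}
\end{proposition}

\begin{proof}
The construction uses a truncation degree $n$, large in terms of $M$, and a
vector $\bx=(m,J,A,c_-,c_+,\varsigma)\in\cH^6$ with
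$\ord(\bx-\bar\bx)\le-3\eta$, where
\[
 \bar\bx=\Bigl(\bar m,\ \bar J,\ K,\ -\frac{\Phi_1(\bar m)}\beta,\ 0,\
 -\frac{\sqrt2}{\bar J\Psi_1'(\bar m)}\Bigr).
\]
Set $\eps=\sqrt2/(\beta J)$ and $\Theta_f=\Theta-\beta^{-1}\log(L\eps^2)$.

\emph{Inner expansion.} Substitute $u=La(s,\xi)/\beta$ and
$v=\Theta_f-b(s,\xi)/\beta$ in \eqref{eq:ss}. This gives
\begin{equation}\label{eq:inner}
 a_{\xi\xi}-L\mathcal Ta=b_{\xi\xi}-\mathcal Tb+p_4
 =a\,L\eps^2e^{h(v)-s},\qquad
 \mathcal T=p_0\partial_s+(p_1+p_2\xi)\partial_\xi+p_3,
\end{equation}
where
\[
 p_0=\eps^2,\quad p_1=\eps(\tfrac m2-m'),\quad
 p_2=\tfrac12\eps^2-\eps\eps',\quad p_3=-\eps^2\beta'/\beta,\quad
 p_4=\beta\eps^2\Theta_f' .
\]
We have $\ord(h^{(j)}(\Theta)\beta^{-j})\le1-j$. For $|b|\la1$, Taylor's
formula at $\Theta$ therefore gives
\[
 L\eps^2e^{h(v)-s}
 =\exp\Bigl(-b+\sum_{j=0}^nh_jb^j+O(s^{1-n})\Bigr),
 \qquad h_j\in\cH,\quad \ord h_j\le-1 .
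\]
Let $p$ be the list consisting of $p_0,\dots,p_4$, the $h_j$, and
$\varsigma/\beta$. Its entries have order at most $-\alpha$.

Expand $(a,b)=\vartheta\one+\cdots$ in monomials in $p$ and its derivatives.
In each positive degree, \eqref{eq:inner} becomes $\cI w=F$, where $F$ is
determined by lower degrees and has coefficients in $\cX_0\times\cX$.
Lemma~\ref{lem:layer}(a) solves these equations up to degree $n$, with
$b^+(0)=0$ and $(b^+)'(0)=\varsigma/\beta$. On $|\xi|\le2Z$, the resulting
sum satisfies \eqref{eq:inner} up to $O(s^{-n\eta})$, and
\begin{equation}\label{eq:innerclose}
 |a/\vartheta-1|+|b-\vartheta|\la s^{-\alpha}.
\end{equation}
The reaction terms decay exponentially at both ends. Hence the polynomial
parts $a^-$ and $b^\pm$ satisfy the equations without reaction up to degree
$n$.

\emph{Outer expansions.} Put $f_\pm=\Theta+c_\pm$ and
$f_0=K+\int_s^\infty A/\Phi_1(\sqrt L\bar m)$. The integral converges
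because its integrand has order $-L\alpha<-1$. Define
\[
 u^-=\sum_{j=0}^nf_0^{(j)}\Phi_j(\sqrt Ly),\qquad
 v^-=\sum_{j=0}^nf_-^{(j)}\Phi_j(y),\qquad
 v^+=\sum_{j=0}^nf_+^{(j)}\Psi_j(y).
\]
These solve \eqref{eq:ss} without reaction, except for one term containing
the derivative of order $n+1$. That term is $O(s^{1-n})$ on $y\le m+1$ for
$u^-$ and $v^-$, and on $m\le y\le2s^{3M}$ for $v^+$.

\emph{Matching.} At $y=m$, subtract from each of
$u^-,\ L^{-1}u^-_y,\ v^-,\ v^-_y,\ v^+,\ \beta v^+_y$ the value given by the
corresponding polynomial part of the inner expansion. Call the result
$\cE(\bx)\in\cH^6$. Since $(\vartheta^-)'=-\sqrt2$, we have
$\cE=\cE_0+\cE_1$, where the components of $\cE_0$ are
\[
 K-\frac{A\Phi_1(\sqrt Lm)}{\Phi_1(\sqrt L\bar m)},\quad
 J-\frac{A\Phi_1'(\sqrt Lm)}{\sqrt L\Phi_1(\sqrt L\bar m)},\quad
 c_-+\frac{\Phi_1(m)}\beta,\quad \frac{\Phi_1'(m)}\beta-J,\quad c_+,\quad
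 \Psi_1'(m)+\frac{J\varsigma}{\sqrt2},
\]
and
\[
 \ord\cE_1(\bx)\le-3\eta,\qquad
 \ord(\cE_1(\bx)-\cE_1(\tilde\bx))\le\ord(\bx-\tilde\bx)-3\eta .
\]
To see this, use \eqref{eq:ord} and the mean value theorem. The term $f_0-K$
lowers the order by $L\alpha-1$. The terms with $c_\pm'$ lower it by at
least $1-\alpha$. All other terms lower it by at least $\alpha$.

By \eqref{eq:mbar}, $\cE_0(\bar\bx)=0$. The first and second derivatives of
$\cE_0$ in $\bx$ have order at most $0$. So does $\cE_0'(\bar\bx)^{-1}$:
once the first two components are used to eliminate $A$ and $J$, the
$m$-derivative of the fourth is asymptotic to $\bar J\bar m/2$, and the
other three determine $c_\pm$ and $\varsigma$. Thus each step of the
iteration $\bx\mapsto\bx-\cE_0'(\bar\bx)^{-1}\cE(\bx)$, started at
$\bar\bx$, lowers $\ord\cE$ by at least $3\eta$. We stop when
$\ord\cE\le-n$.

The difference between an outer function and the corresponding polynomial
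part solves a heat equation with a small error. That equation expresses the
higher $\xi$-derivatives at $\xi=0$ through the Cauchy data and their
$s$-derivatives. By \eqref{eq:ord}, any fixed number of Taylor coefficients
therefore have arbitrarily negative order when $n$ is large. The Taylor
remainder of degree $j$ on $|\xi|\le2Z$ is $\la\beta\eps^j$ for the outer
functions. Solving the equations of the polynomial parts for their second
derivatives shows, in the same way, that their coefficients of degree $j$
have order at most $-c\min\{j,n\}$ for $j\ge2$. Consequently, for large $n$,
the inner and outer expansions agree up to $O(s^{-2M})$ on
$Z\le|\xi|\le2Z$, together with their derivatives of order at most two. On
the right, the outer fuel is zero.

\emph{Gluing.} Join the expansions with the cutoff $\chi(\xi/2Z)$, and join
$v^+$ to $v_*$ with the cutoff $\chi(y/2s^{3M})$. The last cutoff creates a
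residual $O(s)$ on $y\ge s^{3M}$, which is admissible in (i). On $y\le m$,
the terms $j=1$ dominate $u_y^-$ and $v_y^-$, so $u^-$ decreases and $v^-$
increases. With \eqref{eq:innerclose}, this shows that $E$, $W$, and $Q$ are
negligible for $\xi\le-Z$. For $m\le y\le2s^{3M}$,
\[
 h(v^+)=s-\log(L\eps^2)+\Psi_1(y)-\Psi_1(m)+O(s^{-1+o(1)}).
\]
These facts and \eqref{eq:innerclose} give (i)--(iv). Statement (v) is read
off from the inner expansion.
\end{proof}

The linearization of \eqref{eq:ss} at $(U,V)$, for the perturbation
$(La,-b)$, is
\begin{equation}\label{eq:P}
 \cP w=\cP_0w+\eps^{-2}(Ea-Wb)\one,\qquad
 \cP_0=\bL\cD-\partial_y^2,\qquad w=(a,b).
\end{equation}

\section{The resolvent estimate at a frozen time}

Throughout this section $s$ is large and fixed, and $\sigma\in i\R$. Recall
that $\beta$, $\eps^{-1}$, and $e^{m^2/4}$ are all $s^{\alpha+o(1)}$, while
$e^{Cm}\la1$. We study
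\[
 P_\sigma w=\bL(\sigma w+\tfrac y2w')-w''+r\one,\qquad
 r=\eps^{-2}(E_*a-W_*b),\qquad w'(0)=0,
\]
for functions with $w,P_\sigma w\in(1+y)L^2$. All estimates are uniform in
$\sigma$. Introduce the weights
\[
 \sd=\min\{|y-m|+\eps,1\},\qquad
 \gamma=\min\{e^{\lambda|\xi|},\eps^{-3}\},
\]
\[
 \varpi_1=\begin{cases}\min\{\eps^3\gamma^2,\sd\},&y<m,\\
 \eps\gamma^2\se/(1+\eps^{-2}\se),&y>m,\end{cases}\qquad
 \varpi_2=\min\{\eps^3\gamma^2,\sd\}\,e^{(m^2-y^2)_+/2}\,\se,
\]
and the Hilbert norms
\begin{align*}
 \|F\|_Y^2&=\int_0^\infty(\varpi_1|F_1|^2+\varpi_2|F_2|^2)\,dy
 +\Bigl|\int_{m-1}^{m+1}(F_1-F_2)\,dy\Bigr|^2,\\
 \|w\|_X^2&=\int_0^\infty\se\,(\sd^{-1}|w|^2+\sd|w'|^2)\,dy+\cB(a)^2,\\
 \cB(a)^2&=\eps\int_m^\infty\gamma^2\se
 \bigl(|a'|^2+(1+\eps^{-2}\se)|a|^2\bigr)dy .
\end{align*}
Thus a forcing of size $\eps^{-2}$ in the layer has bounded $Y$ norm if its
two components have the same integral. Let
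\[
 \Gamma=\sqrt{L/\pi}\,e^{-Ly^2/4},\qquad
 \avg a=\int_0^\infty a\Gamma\,dy,\qquad
 \hat w(\xi)=\chi(\eps\xi)w(m+\eps\xi).
\]
The Cauchy--Schwarz inequality gives $\sup_{y\le m+2}|w|\le C\|w\|_X$ and
\begin{gather}
 \int_0^m\sd|F_1|+\int_0^\infty\sd\,e^{(m^2-y^2)/4}|F_2|\la\|F\|_Y,
 \label{eq:CS1}\\
 \int_0^\infty\Gamma|F_1|+\beta^{L-1}\int_{m-2}^\infty\Gamma|F_1|
 \la\|F\|_Y. \label{eq:CS2}
\end{gather}
On $|y-m|\le1$ we have $\varpi_i\ge c\eps^3$, $\sd\ge\eps$, and
$|1-\se|\le\eps|\xi|$. Rescaling the equation $P_\sigma w=F$ therefore gives
\begin{equation}\label{eq:rescaled}
 \|(\cI+\eps^2\sigma\bL)\hat w-\eps^2\hat F\|_{L^2_\xi}\la\eps\|w\|_X,
 \qquad \|\eps^2\hat F\|_{L^2_\xi}\le C\|F\|_Y .
\end{equation}

\begin{proposition}[Resolvent estimate]\label{prop:frozen}
One has $\|w\|_X\la\|P_\sigma w\|_Y+|\avg a|+|\Pi\hat w|$.
\end{proposition}

The proof uses three test functions. The inequality \eqref{eq:dispersion}
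below is the nondegeneracy of the flame, seen as a free boundary.

\begin{lemma}[Outer dispersion relation]\label{lem:test}
There are functions $\psi_a$ on $[0,\infty)$, $\psi_-$ on $[0,m]$, and
$\psi_+$ on $[m,\infty)$, equal to $1$ at $m$, such that
$\psi_a'(0)=\psi_-'(0)=0$ and
\[
 \psi_\pm''+(\tfrac y2\psi_\pm)'=\sigma\psi_\pm,\qquad
 \psi_a''+L(\tfrac y2\psi_a)'=L\sigma\psi_a+c_\sigma\Gamma,\qquad
 |c_\sigma|\le Cm .
\]
They satisfy $|\psi_\pm|\le e^{(m^2-y^2)/4}$, and $|\psi_a|\le m^C$ on
$[0,m]$. Their derivatives $n_a,n_\pm$ at $m$ are $O(m+|\sigma|^{1/2})$, and
\begin{equation}\label{eq:dispersion}
 |n_a-n_-|\ge c\,(1+|\sigma|)^2(m^2+|\sigma|)^{-3/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi_\pm$ solve $\varphi''-\frac y2\varphi'=\sigma\varphi$, with
$\varphi_-$ even and $\varphi_+\sim y^{-2\sigma}$ at infinity. Since
$(e^{-y^2/4}(|\varphi|^2)')'\ge0$, the modulus of $\varphi_-$ is
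nondecreasing and that of $\varphi_+$ is nonincreasing. Set
$\psi_\pm=e^{(m^2-y^2)/4}\varphi_\pm/\varphi_\pm(m)$. The bound on $n_\pm$
follows by interpolation on an interval of length
$(m+|\sigma|^{1/2})^{-1}$. Put $\psi=e^{-y^2/4}\varphi_-$ and $p=2\sigma-1$.
By conjugation we may assume $\sigma=i\omega$ with $\omega\ge0$.

Suppose first that $\omega\ge\omega_0$, a large constant. Take
$\psi_a=\psi(\sqrt Ly)/\psi(\sqrt Lm)$, so that $c_\sigma=0$. As a function
of $\zeta=y^2/4$, the quantity $\Lambda=y\psi'/\psi$ satisfies
\[
 2\zeta\Lambda'=S^2-(\Lambda+\zeta-\tfrac12)^2,\qquad
 S=\bigl((\zeta-\tfrac12)^2+2p\zeta\bigr)^{1/2}.
\]
Let $A=\zeta+p-\frac12$, so that $A^2-S^2=p(p-1)$. For $\zeta\ge3$, both $A$
and $S$ lie in the first quadrant, $\arg S\le\pi/4$,
$|A+S|\asymp\zeta+\omega$, and $|S|^2\asymp\zeta(\zeta+\omega)$. The
attracting root of the Riccati equation is
\[
 \Lambda_0=S-\zeta+\tfrac12=p-\frac{p(p-1)}{A+S},\qquad
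 \Lambda_0'=\frac{p(p-1)}{S(A+S)} .
\]
The difference $D=\Lambda-\Lambda_0$ solves
$D'=-\zeta^{-1}(S+D/2)D-\Lambda_0'$. At $\zeta=3$, both $\Lambda$ and
$\Lambda_0$ equal $2\sqrt{3\sigma}+O(1)$. Since
$|\Lambda_0'|\asymp\zeta^{-1}|S|\,\omega^2/(\zeta+\omega)^2$, a barrier
argument gives, for large $\omega_0$,
\[
 |D|\le C\omega^2/(\zeta+\omega)^2,\qquad \zeta\ge3 .
\]
In particular $\re\Lambda\ge-C$. Together with the monotonicity of
$|\varphi_-|$ on $\zeta\le3$, this bounds $\psi_a$. Let the subscripts $1,2$
denote values at $\zeta$ and $L\zeta$. Then
\[
 (A+S)_2-(A+S)_1=(L-1)\zeta\,\frac{(A+S)_1+(A+S)_2}{S_1+S_2},
\]
and so $|\Lambda_0(L\zeta)-\Lambda_0(\zeta)|\asymp
\omega^2\zeta^{1/2}(\zeta+\omega)^{-3/2}$. At $\zeta=m^2/4$ this dominates
$|D|$. As $m(n_a-n_-)=\Lambda(L\zeta)-\Lambda(\zeta)$, we obtain
\eqref{eq:dispersion}.

Now let $\omega\le\omega_0$. With $G=(4\pi)^{-1/2}e^{-y^2/4}$, define
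\[
 \tilde\psi(y)=\int_\R|t|^p\bigl(G(y-t)-1_{|t|<1}G(y)\bigr)dt .
\]
For $\re\sigma>0$, the function $\tilde\psi+G/\sigma$ is the self-similar
heat profile with initial value $|y|^p$. By continuation in $\sigma$,
$\tilde\psi''+(\frac y2\tilde\psi)'=\sigma\tilde\psi+G$, and $\psi$ is a
multiple of $\sigma\tilde\psi+G$. The function $\tilde\psi$ is bounded.
Expanding $|t|^p$ at $t=y$ gives
\[
 \tilde\psi\sim y^p,\qquad
 y\tilde\psi'/\tilde\psi=p-2p(p-1)y^{-2}+O(y^{-4}).
\]
Take $\psi_a=\tilde\psi(\sqrt Ly)/\tilde\psi(\sqrt Lm)$. Then
\[
 n_a-n_-=\frac{2p(p-1)(1-L^{-1})+o(1)}{m^3}
 +\frac{m(1+o(1))}{2(1+z)},\qquad z=\frac{\sigma\tilde\psi(m)}{G(m)} .
\]
If $\omega\ge1/m$, the second term is exponentially small. If
$\omega\le1/m$, then $z=0$ or $\arg z=\pi/2+o(1)$. The first term then has
argument $o(1)$, and the second has argument at most $\pi/2+o(1)$ in
modulus. They cannot cancel, and \eqref{eq:dispersion} follows.
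\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:frozen}]
Let $F=P_\sigma w$ and
\[
 \cN^2=\int_{|\xi|<1/\eps}e^{-2\lambda|\xi|}(|w|^2+|w_\xi|^2)\,d\xi .
\]

\emph{Step 1: the layer controls the solution.} Test the first equation with
$\eps\gamma^2\se\,\bar a$, cut off to vanish for $\xi\le0$ and unchanged for
$\xi\ge1$, and take real parts. Where $\gamma$ varies, its derivatives are
absorbed by the potential, because $E_0\ge1/e$ there and $\lambda<1/10$.
Elsewhere the drift has a good sign, because $-(y\se)'\sim\se$. The cutoff
and the term $W_*b$ contribute $O(\cN^2)$. Hence
$\cB(a)\le C(\cN+\|F\|_Y)$. It follows that
\begin{equation}\label{eq:r}
 \|r\one\|_Y\la\|\gamma\eps^2r\|_{L^2_\xi}\le C(\cN+\cB(a))
 \le C(\cN+\|F\|_Y).
\end{equation}
The bound on $\cB(a)$ also controls $\sup_{[m,m+2]}|a|$.

By Kato's inequality, $|a|$ and $|b|$ are subsolutions for
$-\partial_y^2+\frac L2y\partial_y$ and $-\partial_y^2+\frac12y\partial_y$,
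with sources $|F_1-r|$ and $|F_2-r|$. For the second operator, take the Green
functions of $(0,m)$ and $(m,\infty)$ with a Dirichlet condition at $m$. For
$y\le m+2$ and a source at $y'$, they are
$\la\sd(y')e^{(m^2-y'^2)/4}$. For the first operator, the Green function of
$(0,m)$ with two Dirichlet conditions is at most $Cm\,\sd(y')$. By
\eqref{eq:CS1} and \eqref{eq:r},
\[
 \sup_{y\le m+2}|w|\la|a(0)|+\cN+\|F\|_Y .
\]
Next,
\[
 |a(0)-\avg a|^2\le C\int\Gamma|a'|^2=C\re\int\Gamma\bar a(F_1-r)
 \la\bigl(\sup_{y\le m}|a|+\cB(a)\bigr)\|F-r\one\|_Y,
\]
by \eqref{eq:CS2} and because $\Gamma\le\eps\gamma^2\se$ on $y>m$. We may
thus replace $a(0)$ by $\avg a$ in the previous bound. Now test both
equations with $\sd\bar w$, localized to $y\le m+2$, and use
$\int_0^{m+2}\sd^{-1}\la1$. Finally, test the second equation with
$\se\bar b$, localized to $y\ge m+\frac12$. The result is
\begin{equation}\label{eq:step1}
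 \|w\|_X\la\cN+\|F\|_Y+|\avg a| .
\end{equation}

It remains to show that, for each fixed $0<\tau<\alpha$ and large $s$, the
relations
\begin{equation}\label{eq:absurd}
 \cN=1,\qquad \|F\|_Y+|\avg a|+|\Pi\hat w|\le s^{-\tau}
\end{equation}
are contradictory. By \eqref{eq:rescaled} and \eqref{eq:step1}, they imply
$\|(\cI+\eps^2\sigma\bL)\hat w\|_{L^2}\le s^{-\tau/2}$. Replacing $w$ by
$\hat w$ changes $\cN$ by a negligible amount. For any fixed $\delta>0$,
\eqref{eq:fast} thus gives a contradiction when $\eps^2|\sigma|\ge\delta$.
We may therefore assume that
\[
 k=\eps(m+|\sigma|^{1/2}),\qquad \varkappa=(k+s^{-\tau/2})^{1/4}
\]
are smaller than any given constant.

\emph{Step 2: the layer is close to a translation.} By
Lemma~\ref{lem:layer}(c), $\hat w$ is within $O(\varkappa^4)$ of some
$w_0=(a_0,b_0)\in\mathcal K$ in the weighted norm. Let
$r_0=E_0a_0-W_0b_0=a_0''=b_0''$ and $Z_1=3\lambda^{-1}\log(1/\eps)$.
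Interpolation with \eqref{eq:r} yields
\begin{equation}\label{eq:rclose}
 \|e^{\lambda|\xi|/2}(\eps^2r-r_0)\|_{L^2(|\xi|\le Z_1)}\le C\varkappa .
\end{equation}
For $|\xi|\le Z_1+1$, the equations of Lemma~\ref{lem:test} give
\begin{equation}\label{eq:taylor}
 \psi_\bullet=1+\eps n_\bullet\xi+O(k^2e^{\lambda|\xi|/4}),
 \qquad \bullet\in\{a,-,+\}.
\end{equation}
Cut off $\psi_a$ on $Z_1\le\xi\le Z_1+1$, where $a=O(\eps^3)$, and keep its
name. Integration by parts gives
\begin{equation}\label{eq:three}
 \begin{aligned}
 \int_0^\infty(F_1-r)\psi_a\,dy&=O(\eps+m|\avg a|),\\
 \int_0^m(F_2-r)\psi_-\,dy&=-b'(m)+(n_-+\tfrac m2)b(m),\\
 \int_m^\infty(F_2-r)\psi_+\,dy&=b'(m)-(n_++\tfrac m2)b(m).
 \end{aligned}
\end{equation}
By \eqref{eq:r}, the part of $r$ outside $|\xi|\le Z_1$ contributes
$O(\eps)$. Each integral involving $F$ is $\la\eps^{-1}\|F\|_Y$. Multiply
the first and third identities by $\eps$ and use \eqref{eq:rclose}. This
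shows that
\[
 a_0'(-\infty)=-\int_\R r_0=O(\varkappa),\qquad
 b_0'(+\infty)=b_0'(0)+\int_0^\infty r_0=O(\varkappa).
\]
By Lemma~\ref{lem:layer}(b), $w_0=c_0\phi\one+O(\varkappa)$ in $\mathcal K$,
and $|c_0|\asymp1$ because $\cN=1$.

\emph{Step 3: the translation is excluded.} Let $\psi_b$ equal $\psi_-$ on
$y<m$ and $\psi_+$ on $y>m$. Subtract $1_{|y-m|<1}$ from $\psi_a$ and
$\psi_b$, and use \eqref{eq:taylor} and the last term of the $Y$ norm. We
find
\[
 \Bigl|\int F_2\psi_b-\int F_1\psi_a\Bigr|\la\frac k\eps\|F\|_Y .
\]
Add the last two identities in \eqref{eq:three} and subtract the first. Since
$b(m)=c_0\phi(0)+O(\varkappa)$, \eqref{eq:rclose} and \eqref{eq:taylor} give
\[
 (n_--n_+)\phi(0)+(n_--n_a)\int_{-\infty}^0\xi\phi''
 +(n_+-n_a)\int_0^\infty\xi\phi''=O(\varkappa k/\eps).
\]
The two integrals equal $\sqrt2-\phi(0)$ and $\phi(0)$. Hence
\[
 |n_a-n_-|\le C\varkappa\,(m+|\sigma|^{1/2}).
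\]
If $|\sigma|\ge m^2$, this contradicts \eqref{eq:dispersion} because
$\varkappa$ is small. If $|\sigma|\le m^2$, then $\varkappa$ is bounded by a
negative power of $s$, whereas \eqref{eq:dispersion} gives
$|n_a-n_-|\ge cm^{-3}$. So \eqref{eq:absurd} is impossible.
\end{proof}

The last two terms in Proposition~\ref{prop:frozen} can be removed by a
feedback of finite rank. Define
\[
 \widetilde P_\sigma w=P_\sigma w+\avg a(U_*,0)
 +\eps^{-2}\chi(\eps\xi)\bL\Xi_0\Pi\hat w .
\]

\begin{corollary}\label{cor:frozen}
The operator $\widetilde P_\sigma$ is invertible, and
$\|w\|_X+\|w''\|_{L^2(m-2,m-1)}\la\|\widetilde P_\sigma w\|_Y$.
\end{corollary}

\begin{proof}
Let $F=\widetilde P_\sigma w$. By \eqref{eq:mass0}, both feedback profiles
have $Y$ norm $\la1$. Thus $\|w\|_X\la\|F\|_Y+|\avg a|+|\Pi\hat w|$.
Integrate the first equation against $\Gamma$. By \eqref{eq:CS2},
\eqref{eq:r}, and $\cN\le C\|w\|_X$,
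\[
 |L\sigma+\avg{U_*}|\,|\avg a|\la\|F\|_Y+\beta^{1-L}\|w\|_X,
 \qquad \avg{U_*}\to K .
\]
Applying $\Pi\bL^{-1}$ in \eqref{eq:rescaled} gives
\[
 |(\eps^2\sigma+B_0+1)\Pi\hat w|\la\|F\|_Y+|\avg a|+\eps\|w\|_X .
\]
The matrix on the left has a uniformly bounded inverse, since $B_0$ has
imaginary spectrum. This proves the $X$ estimate. The bound on $w''$ is the
interior estimate for $\sigma\bL-\partial_y^2$, which is uniform on $i\R$.

On $(1+y)L^2$, the Ornstein--Uhlenbeck operator
$\bL(\sigma+\frac y2\partial_y)-\partial_y^2+C1_{y<C}$ is strictly accretive
for large $C$, and hence invertible. The operator $\widetilde P_\sigma$ is a
relatively compact perturbation of it. It has index zero and is injective, so
it is invertible.
\end{proof}

\section{A right inverse for the linearized system}

We first continue the imaginary modes to the time-dependent operator
\eqref{eq:P}.

\begin{lemma}[Approximately invariant modes]\label{lem:modes}
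There are a matrix $B$ over $\cH$ with $B\to B_0$, and a $2\times n_0$
matrix $\Xi(s,\xi)$ supported in $|\xi|\le Z$, such that
\[
 |\Xi-\Xi_0|+|(\Xi-\Xi_0)_\xi|\le s^{-\eta}e^{-3\lambda|\xi|/2},\qquad
 \int(1,-1)\bL\Xi\,d\xi=O(s^{1-M}),
\]
and, for every vector function $z(s)$,
\[
 \cP(\Xi z)=\bL\Xi\,(z'+\eps^{-2}Bz)+O(s^{2-M}|z|).
\]
\end{lemma}

\begin{proof}
Work in the variables $(s,\xi)$. By Proposition~\ref{prop:approx}(v), on
$|\xi|\le Z$ we have
\[
 \eps^2\bL^{-1}\cP=\eps^2\partial_s+\cA+\cA_1+O(s^{-M}).
\]
Here $\cA_1$ is a finite sum of fixed operators preserving $\cS$, multiplied
by elements of $\cH$ of order at most $-\alpha$. It consists of
$(p_1+p_2\xi)\partial_\xi$ and of reaction terms. Start from
$(\Xi,B)=(\Xi_0,B_0)$, and consider the error
\[
 \mathcal T=\eps^2\Xi_s+(\cA+\cA_1)\Xi-\Xi B,
\]
whose columns lie in $\cH\otimes\cS$. Add $\Pi\mathcal T$ to $B$. Add to
$\Xi$ the solution of
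\[
 \cA\Xi_1-\Xi_1B_0=-(1-\Xi_0\Pi)\mathcal T,\qquad \Pi\Xi_1=0 .
\]
This solution exists because $B_0$ and $\cA|_{\ker\Pi}$ have disjoint
spectra. Triangularizing $B_0$ shows that its columns lie in
$\cH\otimes\cS$. Each step lowers the order of $\mathcal T$ by at least
$\alpha$, and we stop when that order is below $-M$.

The row vector $\mu=\int(1,-1)\bL\Xi\,d\xi$ has entries in $\cH$. The
reaction terms cancel in its equation, which reads
$\eps^2\mu'-p_2\mu-\mu B=O(s^{-M})$. Since $B_0$ is invertible,
\eqref{eq:ord} gives $\ord\mu\le-M$. Finally, multiply $\Xi$ by
$\chi(\xi/Z)$. This creates only negligible errors.
\end{proof}

For functions on $s>s_0$, put
\[
 \|F\|_N^2=\int_{s_0}^\infty\!\!\int_0^\infty
 s^{2N}|F|^2(1+y)^{-2}\,dy\,ds .
\]

\begin{proposition}[Right inverse with a fixed loss]\label{prop:inverse}
There is $C_0=C_0(L)\ge10$ with the following property. Let $N\ge C_0$, let
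$M=3N$, and let $s_0$ be large. There is a real linear operator $\cG$ with
$\cP\cG F=F$ on $s>s_0$. If $\|F\|_N\le1$, then $w=\cG F$ satisfies
\begin{gather}
 \|w\|_{N-C_0}+\|w_y\|_{N-C_0}\le1,\qquad |w|\le s^{C_0-N}(1+y),
 \label{eq:G1}\\
 |b(s_0,y)|\le s_0^{C_0-N},\qquad
 |a(s_0,y)|\le s_0^{C_0-N}e^{-\lambda\min\{\xi_+,1/\eps\}}.\label{eq:G2}
\end{gather}
\end{proposition}

\begin{proof}
In this proof, exponents denoted by $C$ depend only on $L$.

\emph{Step 1: the operator with feedback.} For $s>s_0$, set
\[
 \widetilde\cP w=\cP w+\avg a(U,0)+\eps^{-2}\bL\Xi\,\Pi\hat w .
\]
Let $s_{j+1}=s_j+s_j^{1-2\eta}$. Let $\widetilde\cP_j$ be the operator of
Corollary~\ref{cor:frozen} at time $s_j$, with $\sigma$ replaced by
$\partial_s$. For $s\le s_0$, put $\widetilde\cP=\widetilde\cP_0$, and freeze
all parameters and weights at $s_0$. We write $\|\cdot\|_{n,X}$,
$\|\cdot\|_{n,Y}$, and $|\cdot|_n$ for the norms in
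$L^2(\R;\max\{s,s_0\}^{2n}ds)$ with values in $X$, in $Y$, and in a
Euclidean space. By Plancherel's theorem, $\widetilde\cP_j$ has an inverse
on $L^2(\R)$ that obeys the bound of Corollary~\ref{cor:frozen}.

Choose a partition $\sum_{j\ge0}\chi_j(s)^2=1$, with $\chi_j$ supported in
$[s_{j-1},s_{j+1}]$, where $s_{-1}=-\infty$, and
$|\chi_j'|\le Cs_j^{2\eta-1}$. On this support, \eqref{eq:ord} gives
\[
 |m(s)-m(s_j)|+|m'(s)|+|\eps(s)/\eps(s_j)-1|\la s_j^{-2\eta}.
\]
Use there the coordinate $\tilde y$ defined by
$y=\tilde y+(m(s)-m(s_j))\,\theta(\tilde y-m(s_j))$, where $\theta$ is
smooth, vanishes on $(-\infty,-2]$, and equals $1$ on $[-1,\infty)$. It makes
the norms $X,Y$ at time $s$ uniformly equivalent to those at time $s_j$.

By Proposition~\ref{prop:approx} and Lemma~\ref{lem:modes}, in this
coordinate $(\widetilde\cP-\widetilde\cP_j)w$ is $s_j^{-\eta+o(1)}$ times a
sum of terms of the following kinds, plus a term $O(s_j^{2-M}|w|)$.
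\begin{itemize}
\item Terms bounded componentwise by $|w'|1_{y>m-2}$ or by
$|w''|1_{m-2<y<m-1}$.
\item Terms $f\one$ with
$|f|\le\eps^{-2}(E_*|a|+e^{-|\xi|/2}|w|1_{|y-m|<1})$.
\item Terms $(f,0)$ with $|f|\le e^{-\xi_+/2}1_{y<m+1}\|w\|_X$.
\item Terms $f$ supported in $|y-m|<1$, with
$|f|\le\eps^{-2}e^{-5\lambda|\xi|/4}\|w\|_X$ and
$|\int(f_1-f_2)\,dy|\le\|w\|_X$.
\end{itemize}
Each of them has $Y$ norm $\la\|w\|_X+\|w''\|_{L^2(m-2,m-1)}$. Moreover
$\|\bL w\|_Y\la\beta\|w\|_X$, and $\beta|\chi_j'|\la s_j^{-\eta}$. Hence the
operator $\sum_j\chi_j\widetilde\cP_j^{-1}\chi_j$, with each term computed in
its own coordinate, is a right inverse of $\widetilde\cP$ up to an error of
norm $O(s_0^{-\eta/2})$. A Neumann series gives an exact right inverse
$\widetilde\cG$ on $\R$, with
\begin{equation}\label{eq:Gtilde}
 \|\widetilde\cG F\|_{n-\eta/2,X}\le\|F\|_{n,Y},\qquad 0\le n\le N .
\end{equation}

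\emph{Step 2: removing the fuel feedback.} Extend $F$ by zero to $s<s_0$.
Since $\varpi_i\la\eps^{-5}(1+y)^{-2}$, we have $\|F\|_{n,Y}\le\|F\|_N$ for
$n=N-3$. We look for a scalar function $z_0$ on $s>s_0$ such that
\begin{equation}\label{eq:z0}
 \tilde w=(\tilde a,\tilde b)=\widetilde\cG\bigl(F-z_0\,(0,Q)\bigr),\qquad
 z_0=-\int_s^\infty\avg{\tilde a}.
\end{equation}
Proposition~\ref{prop:approx} gives $\|(0,Q)\|_Y\la1$. Thus
$\|\tilde w\|_{n-2-\eta,X}\le\|F\|_N+|z_0|_{n-2}$.

Let $\theta_1=1-\theta(y-m)$ and $\mu=\avg{\theta_1\tilde a}$. Test the first
equation with $\theta_1\Gamma$, whose support does not meet the layer. Since
$\Gamma(m-2)\la\beta^{-L}$, we get
\[
 |L\mu'+(K+o(1))\mu|\la\|F\|_Y+\beta^{-L}\|\tilde w\|_X,\qquad
 |\mu-\avg{\tilde a}|\la\beta^{-L}\|\tilde w\|_X .
\]
The source $z_0(0,Q)$ does not enter this equation. As $L\alpha\ge1+3\eta$,
it follows that
\[
 |\avg{\tilde a}|_{n-1}\le C\|F\|_N+Cs_0^{-\eta}|z_0|_{n-2}.
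\]
By Hardy's inequality, \eqref{eq:z0} is a contraction for $z_0$ in the norm
$|\cdot|_{n-2}$.

\emph{Step 3: removing the layer feedback.} Use Lemma~\ref{lem:ode} to solve
\[
 z'+\eps^{-2}Bz=\eps^{-2}\Pi\hat{\tilde w},
\]
and set $w=\tilde w+z_0(U/L,0)+\Xi z$. We have
$\cP(z_0(U/L,0))=z_0'(U,0)+z_0(\cR_1,Q)$. By Lemma~\ref{lem:modes}, both
feedback terms cancel, and
\[
 \cP w=F+z_0(\cR_1,0)+O(s^{2-M}|z|),\qquad
 |z_0|+|z|\le s^{C-N}\|F\|_N .
\]
The error has norm at most $s_0^{C-M}\|F\|_N$, so a second Neumann series
defines $\cG$. It suffices to prove \eqref{eq:G1} and \eqref{eq:G2} for the
present $w$. The integral bound in \eqref{eq:G1} is already established.

\emph{Step 4: pointwise bounds.} Let $\|F\|_N\le1$. For $s<s_0$ we have
$\widetilde\cP_0\tilde w=0$, in the notation of Step~1, and the norm of
$\tilde w$ in $L^2((-\infty,s_0);X)$ is at most $s_0^{C-N}$. In the variables
$(t,x)$ this is a heat system in one space dimension, with potential
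$O(s_0^2/|t|)$ and with the feedback terms as $L^2$ sources. The local
$L^2$--$L^\infty$ estimate gives $|\tilde w|\le s_0^{C-N}(1+y)$ for
$s\le s_0$.

On $y>m$, the equation for $\tilde a$ has the absorption $\eps^{-2}E_*$ and a
source bounded by $s_0^{C-N}e^{-2\lambda\xi}1_{y<m+1}$. It therefore has the
supersolution
\[
 s_0^{C-N}\cosh\bigl(\lambda(\eps^{-1}-\xi)_+\bigr)/\cosh(\lambda/\eps).
\]
Comparison is valid on the unbounded region $s\le s_0$, $y\ge m$, because one
may add any positive multiple of the supersolution $e^{-s}y^4$. The source in
the equation for $\tilde b$ is then at most $s_0^{C-N}y^{-2}$, and
$s_0^{C-N}(2-m/y)$ is a supersolution. So $\tilde w$ satisfies
\eqref{eq:G2}. The terms $z_0U$ and $\Xi z$ satisfy it by
Proposition~\ref{prop:approx}(ii) and Lemma~\ref{lem:modes}. The same local
$L^2$--$L^\infty$ estimate, now for $s>s_0$ and with these bounded initial
values, gives the pointwise bound in \eqref{eq:G1}.
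\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an integer $N\ge10C_0/\lambda$, put $M=3N$, and take $s_0$ large. We
solve \eqref{eq:ss} on $0\le y\le y_\ell:=\ell e^{s/2}$, with Neumann
conditions.

\emph{Step 1: a truncated problem.} Replace the reaction in \eqref{eq:ss} by
\[
 q(u,v)=\begin{cases}e^{-s}ug(v),&y\le s^{N/2},\\
 \min\{u_+,2K\}\,\min\{e^{-s}g(v_+),s^{-N/2}\},&y>s^{N/2}.\end{cases}
\]
Let $\chi_\ell$ be a smooth function of $y/y_\ell$ that equals $1$ for
$y\le1.2y_\ell$ and $0$ for $y\ge1.4y_\ell$. Given $F$ supported in
$y\le y_\ell$ with $\|F\|_N\le1$, set
\[
 w=(a,b)=\cG F,\qquad w^\sharp(s,y)=(\chi_\ell w)(s,2y_\ell-y),
\]
\[
 u=U+s^{-3N}+L(a+a^\sharp),\qquad v=V-b-b^\sharp .
\]
The reflected term enforces the Neumann condition at $y_\ell$. The term
$s^{-3N}$ will make the fuel positive. The pair $(u,v)$ solves the truncated
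system if, on $y\le y_\ell$,
\begin{equation}\label{eq:fixed}
 F=-\cR-\cP_0\bigl(w^\sharp+(s^{-3N}/L,0)\bigr)
 -\bigl[q(u,v)-Q-\eps^{-2}(Ea-Wb)\bigr]\one,
\end{equation}
with $\cP_0$ as in \eqref{eq:P}.

This operator commutes with the reflection. On $y>y_\ell$ we have $F=0$ and
$(U,V)=(0,v_*)$. Hence $|\cP_0w^\sharp|$ is at most $Ce^{-s/2}(|w|+|w_y|)$,
evaluated at the reflected point. On $y\le s^{N/2}$, \eqref{eq:G1} gives
$|w|\le2s^{C_0-N/2}$, and the second derivatives of $q$ are $O(s^4)$ within
that distance of $(U,V)$. On $y>s^{N/2}$, both $q$ and the linear term have
Lipschitz constant $O(s^{1-N/2})$. The bracket in \eqref{eq:fixed} is
therefore Lipschitz in $(w,w^\sharp)$, with constant $O(s^{C_0+4-N/2})$.

By \eqref{eq:G1}, the right side of \eqref{eq:fixed} has Lipschitz constant
$O(s_0^{2C_0+4-N/2})$ on the unit ball of $\|\cdot\|_N$. At $F=0$ its norm is
$O(s_0^{3-2N})$. It thus has a fixed point, and
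$\|F\|_N\le s_0^{4-2N}$.

\emph{Step 2: positivity.} By \eqref{eq:G2}, at time $s_0$ we have
\[
 |v-V|\le s_0^{2C_0-3N},\qquad
 |u-U-s_0^{-3N}|\le s_0^{2C_0-3N}e^{-\lambda\min\{\xi_+,1/\eps\}} .
\]
If $\xi>2C_0\lambda^{-1}\log s_0$, the last expression is smaller than
$s_0^{-3N}$. Otherwise it is smaller than $U$, because
Proposition~\ref{prop:approx}(ii) gives $U\ge s_0^{-1-2C_0/\lambda}$. Hence
$0<u\le2K$ and $v\ge v_*-1$ at time $s_0$. The reaction $q$ is $u$ times a
nonnegative locally bounded function, so the maximum principle preserves
these inequalities.

\emph{Step 3: the truncation is inactive.} Let
$\bar v(s)=\Theta(s-\frac N2\log s)$, so that $e^{-s}g(\bar v)=s^{-N/2}$. On
the parabolic boundary of the region $y>s^{N/2}$, apart from its Neumann
part, we have $|v-V|\le s^{-2}$. By Proposition~\ref{prop:approx}(iv), there
\[
 e^{-s}g(v)\le2e^{-s}g(V)\le s^{4-N},
\]
and so $v<\bar v$. Inside the region,
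\[
 \bar v'=s^{-\alpha+o(1)}\ge2Ks^{-N/2}\ge q .
\]
By comparison, $v\le\bar v$ throughout the region. Therefore
$q=e^{-s}ug(v)$ everywhere, and $(u,v)$ solves \eqref{eq:ss}.

\emph{Step 4: conclusion.} Extend the solution evenly and periodically in
$x$. It is bounded on compact subintervals of $[-e^{-s_0},0)$. After the
initial time it is smooth and positive, since $g$ is smooth on the range of
$v$. We take its values at any such time as the data.

On $y\le s^{N/2}$ we have $(u,v)=(U,V)+o(1)$, and elsewhere
$v\le\bar v\le\Theta$. Proposition~\ref{prop:approx}(ii) and (iii) now give
all the stated asymptotics, with $R=m\sqrt{\kappa(T-t)}$ in the original
units. Here we use $m^2\sim4\alpha\log s$ and
$\Phi_1(m+2z/m)/\Phi_1(m)\to e^z$. In particular, $v(t,0)\to\infty$.

Finally, let $0<x_0\le\ell$. A fixed neighborhood of $x_0$ eventually lies
in $y>s^{N/2}$. There
\[
 ug(v)\le2K|t|^{-1}\bigl|\log|t|\bigr|^{-N/2},
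\]
which is integrable up to $t=0$. The integral of $u+v$ over a period is
conserved. Near $x_0$, the temperature is thus the sum of a bounded heat
potential and a caloric function that is bounded in $L^1$. It stays bounded
there, and the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADH23} M.~Aschenbrenner, L.~van den Dries, and J.~van der Hoeven,
\emph{Maximal Hardy fields}, arXiv:2304.10846.

\bibitem{DA26} R.~Douaifia and S.~Abdelmalek, \emph{Global existence and
uniform bounds for reaction--diffusion systems with super-exponential
nonlinearities on bounded domains}, arXiv:2612.17022.

\bibitem{GZ98} R.~A. Gardner and K.~Zumbrun, \emph{The gap lemma and
geometric criteria for instability of viscous shock profiles}, Comm. Pure
Appl. Math. \textbf{51} (1998), 797--855.

\bibitem{HY88} A.~Haraux and A.~Youkana, \emph{On a result of K. Masuda
concerning reaction-diffusion equations}, Tohoku Math. J. \textbf{40}
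(1988), 159--163.

\bibitem{HLV98} M.~A. Herrero, A.~A. Lacey, and J.~J.~L. Vel\'azquez,
\emph{Global existence for reaction-diffusion systems modelling ignition},
Arch. Ration. Mech. Anal. \textbf{142} (1998), 219--251.

\bibitem{vdH06} J.~van der Hoeven, \emph{Transseries and real differential
algebra}, Lecture Notes in Math. 1888, Springer, 2006.

\bibitem{HMP87} S.~L. Hollis, R.~H. Martin, and M.~Pierre, \emph{Global
existence and boundedness in reaction-diffusion systems}, SIAM J. Math.
Anal. \textbf{18} (1987), 744--761.

\bibitem{LRR24} J.~La, J.-M. Roquejoffre, and L.~Ryzhik, \emph{A uniform
bound for solutions to a thermo-diffusive system}, preprint, 2024.

\bibitem{LR26} Leontev and L.~Ryzhik, preprint, 2026, as cited in \cite{W1}.

\bibitem{LB95} D.~Lozinski and J.~Buckmaster, \emph{The fast-time stability
of a simple deflagration}, Combust. Sci. Technol. \textbf{110--111} (1995),
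379--391.

\bibitem{MP92} R.~H. Martin and M.~Pierre, \emph{Nonlinear
reaction-diffusion systems}, in Nonlinear Equations in the Applied Sciences,
Academic Press, 1992, 363--398.

\bibitem{Ma83} K.~Masuda, \emph{On the global existence and asymptotic
behavior of solutions of reaction-diffusion equations}, Hokkaido Math. J.
\textbf{12} (1983), 360--370.

\bibitem{Pi10} M.~Pierre, \emph{Global existence in reaction-diffusion
systems with control of mass: a survey}, Milan J. Math. \textbf{78} (2010),
417--455.

\bibitem{Ro83} M.~Rosenlicht, \emph{Hardy fields}, J. Math. Anal. Appl.
\textbf{93} (1983), 297--311.

\bibitem{W1} W.~Wang, \emph{Uniform bounds for a thermo-diffusive system
beyond exponential growth}, arXiv:2609.06741.

\bibitem{W2} W.~Wang, \emph{Blowup profiles for a thermo-diffusive system},
arXiv:2612.47828.

\bibitem{Wi99} A.~J. Wilkie, \emph{A theorem of the complement and some new
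o-minimal structures}, Selecta Math. \textbf{5} (1999), 397--421.

\end{thebibliography}

\end{document}
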